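\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage,enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nxt}{\mathrm{next}}

\title{The Worst-Case Size of LZ-End Parsings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
LZ-End is the variant of LZ77 that was designed for random access: a phrase may only be copied from a substring that ends where an earlier phrase ends. It supports random access in polylogarithmic time and in space linear in its number of phrases $z_e$. How much compression this restriction costs has been open since LZ-End was introduced in 2010.

Let $N$ be the length of the string, $\delta$ its substring complexity, and $z\ge\delta$ the size of its LZ77 parsing. We prove that $z_e=O(\delta\,\alpha(\delta)\log(2N/\delta))$, where $\alpha$ is the inverse Ackermann function. We also prove that this is tight, including the factor $\alpha(\delta)$, over an alphabet of constant size. It follows that $z_e=O(z\,\alpha(z)\log(2N/z))$. This improves the previous bound $O(z\log^2N/\log\log N)$ and matches the recent logarithmic separation between LZ77 and LZ-End up to the factor $\alpha(z)$. We further show that $z_e$ can exceed the size of a grammar, and that of an optimal LZ-End parsing, by an unbounded factor. Both sides rest on one observation: the greedy parser performs path compression in a trie of reversed substrings.
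\end{abstract}

\section{Introduction}

Dictionary compression stores a repetitive string as a short list of copy instructions. Computing on such a representation requires \emph{random access}, that is, retrieving a given character without decompressing the rest. For grammars, random access and its distance-sensitive refinement, finger search, can be supported in linear space~\cite{BLRSSW,BCCG,Ganardi}. However, grammars compress less than LZ77, and a smallest grammar is NP-hard to find~\cite{Charikar}. For LZ77 itself, no linear-space structure with polylogarithmic access time is known.

\emph{LZ-End}, due to Kreft and Navarro~\cite{KN}, is the standard compromise. It parses the string greedily, as LZ77 does, but the source of each phrase must end at the end of an earlier phrase. The parsing can be computed in linear time~\cite{KKos}, and it supports random access in polylogarithmic time and linear space~\cite{KS,BG}.

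What a linear space bound is worth depends on the size of the compressed representation. In this paper we determine the worst-case size of the LZ-End parsing in terms of the substring complexity $\delta$, the usual common lower bound for dictionary compressors. The answer exceeds the optimal worst-case space $\Theta(\delta\log(2N/\delta))$ by exactly an inverse Ackermann factor.

\subsection{Related Work}

\paragraph{Random Access and Finger Search}
A grammar of size $g$ for a string of length $N$ supports random access in $O(g)$ space and $O(\log N)$ time~\cite{BLRSSW,GJL}. Duyster and Kociumaka~\cite{DK} give trade-offs for larger space. Bille, Christiansen, Cording, and G{\o}rtz~\cite{BCCG} introduced finger search in this setting, and Ganardi~\cite{Ganardi} improved their bounds. An LZ77 parsing with $z$ phrases yields a grammar of size $O(z\log N)$~\cite{Rytter,Charikar}. Kociumaka, Navarro, and Prezza~\cite{KNP} showed that $O(\delta\log(2N/\delta))$ words suffice for random access, and that some families of strings need this much space just to be stored.

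\paragraph{The Size of LZ-End}
Kreft and Navarro~\cite{KN} gave strings on which $z_e/z$ tends to $2$, and Ideue et al.~\cite{Ideue} did so over a binary alphabet. Kempa and Saha~\cite{KS} proved the first polylogarithmic bound, $z_e=O(z\log^2N)$, by counting distinct substrings. Gawrychowski, Kosche, and Manea~\cite{GKM} improved it by a doubly logarithmic factor. In the other direction, Bille et al.~\cite{BGJLTZ} recently gave a logarithmic separation between LZ77 and LZ-End. This left a gap of almost $\log N$.

The greedy parsing is not always the smallest parsing that obeys the LZ-End restriction. Bannai et al.~\cite{Bannai} showed that a smallest one is NP-hard to find, and that the greedy one can be almost twice as large.

\subsection{Our results}

Throughout, $z_e$ is the number of phrases of the greedy LZ-End parsing, as defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:upper}
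Every string of length $N$ and substring complexity $\delta$ satisfies
\[z_e=O\bigl(\delta\,\alpha(\delta)\log(2N/\delta)\bigr).\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $L\ge H\ge1$ be integers and let $D=2^H$. There is a string over six letters whose length $N$ satisfies $\log N=\Theta(L)$ and for which
\[\delta=O(D)\qquad\text{and}\qquad z_e=\Omega\bigl(D\,\alpha(D)\log N\bigr).\]
\end{theorem}

On the strings of Theorem~\ref{thm:lower}, the bound of Theorem~\ref{thm:upper} is attained up to a constant factor. Since $\delta\le z$, Theorem~\ref{thm:upper} also gives $z_e=O(z\,\alpha(z)\log(2N/z))$. The linear-space random access structures for LZ-End~\cite{KS,BG} therefore use $O(\delta\,\alpha(\delta)\log(2N/\delta))$ words.

The results have two limitations. First, in terms of $z$ a gap of $\alpha(z)$ to the logarithmic separation of~\cite{BGJLTZ} remains. Second, the original definition in~\cite{KN} appends one explicit letter to every copy. Theorem~\ref{thm:upper} holds with and without this letter, but we prove the lower bounds only for the version without it.

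\subsection{Technical Overview}

The argument of Kempa and Saha shows that only $O(\delta\log N)$ phrases are followed by a phrase of comparable or greater length. Between two such phrases the lengths fall geometrically, and bounding each fall by $\log N$ steps costs the second logarithm. We show that a fall has $O(\alpha(\delta))$ steps on average.

Fix a scale $h$, and consider a \emph{valley}: a sequence of short phrases of total length below $h$, followed by a phrase much longer than $h$. The long phrase could not have started one phrase earlier. So its source differs from the text at some position in the last short phrase, and agrees with the text for a long distance after that position.

We use this agreement to place a constant fraction of the valleys in a trie of reversed substrings with $O(\delta)$ branching nodes. A valley becomes a climb towards the root whose last step crosses a branching node. The end of the climb is a phrase end, so every later climb that touches the same path jumps at least that high in one step. This is a form of path compression, and we show that only $O(\delta)$ climbs can take more than $O(\alpha(\delta))$ steps.

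For the lower bound we go the other way. We take a sequence of expensive path compressions in a binary tree, in the style of Tarjan~\cite{Tarjan}, and make the parser execute it. We then stretch the letters so that the instance contributes to the substring complexity essentially at one scale only. This lets us stack $\Theta(\log N)$ instances without increasing $\delta$.

\subsection{Comparison with Grammars}

One might hope that $z_e=O(g)$ for every grammar of size $g$, so that data structures for LZ-End would subsume those for grammars. The first half of our lower bound rules this out.

\begin{theorem}\label{thm:grammar}
For every power of two $D$ there is a string that has a grammar of size $O(D)$ and satisfies $z_e=\Omega(D\,\alpha(D))$.
\end{theorem}

A grammar of size $g$ gives a parsing with at most $g$ phrases that obeys the LZ-End restriction: expand only the leftmost occurrence of each nonterminal. Hence the greedy parsing is also not a constant-factor approximation of the smallest LZ-End parsing.

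\section{Preliminaries}\label{sec:prelim}

\paragraph{Strings}
Let $S=S[1]\cdots S[N]$. We pad $S$ by setting $S[i]=\bot$ for $i\le0$ and $i>N$, where $\bot$ is a new letter. For integers $a\le b$, which we call \emph{cuts}, we write $S(a,b]=S[a+1]\cdots S[b]$.

Let $d_\lambda$ be the number of distinct substrings of length $\lambda$ in the unpadded string. The \emph{substring complexity} is $\delta=\max_\lambda d_\lambda/\lambda$. It satisfies $1\le\delta\le z\le N$~\cite{KNP}. The padded string has at most $d_\lambda+2\lambda\le3\delta\lambda$ distinct substrings of length $\lambda$.

We use the following consequence of the periodicity lemma~\cite{FW}. If a string has smallest period $\pi$, then so does each of its substrings of length at least $2\pi$.

\paragraph{LZ-End}
The parsing has phrases $1,\dots,m$, where $m=z_e$. They have \emph{ends} $0=e_0<e_1<\dots<e_m=N$ and lengths $\ell_j=e_j-e_{j-1}$. A nonempty string is \emph{available} for phrase $j$ if it is a suffix of $S(0,e_i]$ for some $i<j$. Phrase $j$ is the longest available prefix of $S(e_{j-1},N]$, or a single letter if no prefix is available.

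The upper bound uses only the following two properties. They also hold for the version of~\cite{KN}, in which one letter is appended to the longest available prefix and $S$ ends with a unique letter.
\begin{itemize}
\item[(G)] If $S(e_{j-1},x]$ is available for phrase $j$, then $x\le e_j$.
\item[(C)] If $\ell_j\ge2$, then $S(e_{j-1},e_j]$ or $S(e_{j-1},e_j-1]$ is available for phrase $j$.
\end{itemize}
We often use the following special case of (G), for $1\le j\le m$.
\begin{itemize}
\item[(S)] If $S(e_{j-1}-\Delta,e_{j-1}]=S(e_{j-1},e_{j-1}+\Delta]$, then $\ell_j\ge\Delta$.
\end{itemize}
Padding causes no trouble here or below. An occurrence that ends at an end and does not begin with $\bot$ lies inside $S$.

\paragraph{The Ackermann Function}
Let $A(1,r)=2r$. For $k\ge2$, let $A(k,1)=2$ and $A(k,r+1)=A(k-1,A(k,r))$. This function is nondecreasing in both arguments, and $A(2,r)=2^r$ and $A(k,2)=4$. We set $\alpha(x)=\min\{k\ge1:A(k,3)\ge x\}$. Multiplying $x$ by a constant changes $\alpha(x)$ by $O(1)$.

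\section{Greedy Sweeps}

This section gives the combinatorial core of the upper bound. We first state it for forests and then translate it to phrases.

\subsection{Sweeps in Forests}

A \emph{sweep} in a rooted forest is a path that goes upwards from some node. Its last node is its \emph{top}, and some of its nodes are designated as \emph{stops}. A sequence of sweeps is \emph{greedy} if it has the following property. Whenever $x$ and $x'$ are consecutive stops of a sweep, and the lower stop $x$ lies on an earlier sweep $P$, the stop $x'$ is a proper ancestor of the top of $P$. Every subsequence of a greedy sequence is greedy.

\begin{lemma}\label{lem:sweeps}
Consider a greedy sequence of sweeps, each with at least $2k$ stops, in a forest with $n$ nodes. If $n\le8A(k,r)$, then there are at most $16rn$ sweeps. In particular, if $k\ge\alpha(n)$, then there are at most $48n$ sweeps.
\end{lemma}

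The proof follows the recursive pattern known from path queries in trees and from path compression~\cite{Chazelle,AS,SS}.

\begin{proof}
Sweeps with the same lowest stop have distinct second stops, so there are at most $n^2$ sweeps. This settles the cases $k=1$ and $r=1$, in which $n\le16r$. For $k\ge2$ we now derive the claim for $(k,r+1)$ from the claim for $(k,r)$ and the claims for $k-1$.

\emph{Clusters.} Let $s=8A(k,r)$. Going bottom-up, add a node to a set $X_0$ if more than $s$ nodes of its subtree lie outside the subtrees of the nodes already added. Then $|X_0|\le n/s$. Let $X$ consist of $X_0$ and of all nodes with two children whose subtrees meet $X_0$. Then $|X|\le2n/s$.

The \emph{clusters} are the single nodes of $X$ and the components that remain when $X$ is deleted. Each cluster has at most $s$ nodes. At most one node of $X$ hangs directly below a component, since the nearest common ancestor of two such nodes would be in $X$.

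Call a cluster \emph{inner} if another cluster hangs below it. An inner cluster can be entered from below at one node only. We call the path from this node to the root of the cluster its \emph{spine}. The inner clusters form a forest $F'$ with $n'\le2|X|\le4n/s$ nodes.

\emph{Counting.} By induction, at most $16rn$ sweeps stay inside a single cluster. Every other sweep has a first cluster, a different last cluster, and possibly some middle clusters. It contains the whole spine of each middle cluster. We discard three kinds of sweeps.
\begin{enumerate}
\item Sweeps with two stops in their first cluster. Two such sweeps cannot have the same lowest stop, since the second stop of the later one would lie outside the cluster.
\item Sweeps with two stops $x,x'$ in their last cluster $C$, where $x$ is below $x'$. All of them cover an initial part of the spine of $C$. For an earlier such sweep $P$, the stop $x$ lies either on $P$ or above it. In both cases $x'$ is above the top of $P$. So these sweeps have distinct tops.
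\item Sweeps with two stops in a middle cluster $C$. This is possible only for the first sweep that has $C$ as a middle cluster.
\end{enumerate}
There are at most $n$ sweeps of each kind.

Replace each remaining sweep by the path of its middle clusters in $F'$. Its stops are the clusters that contained a stop, and there are at least $2k-2$ of them. The new sequence is greedy. Indeed, if a stop lies in a middle cluster of an earlier sweep $P$, then it lies on $P$, so the next stop lies in or above the last cluster of $P$.

Since $n'\le n\le8A(k,r+1)=8A(k-1,A(k,r))$, induction bounds the number of these sweeps by $16A(k,r)\,n'\le8n$. The total is at most $16rn+3n+8n\le16(r+1)n$.
\end{proof}

\subsection{From Phrases to Sweeps}

Let $\M$ be a finite set of strings. Let $\overline\M$ consist of $\M$ and of the longest common suffixes of all pairs of strings in $\M$.

A \emph{pass with $c$ steps} consists of consecutive ends $e_i,\dots,e_{i+c}$ and cuts $a\le e_i$ and $y\ge e_{i+c}$ such that
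\[
S(a,y]\in\M\qquad\text{and}\qquad S(p,y]\in\overline\M\ \text{ for some cut $p$ with }e_{i+c-1}<p\le e_{i+c}.
\]
We call $a$ the \emph{origin} of the pass, $y$ its \emph{right limit}, and $p$ its \emph{mark}. Passes are \emph{disjoint} if they share no end.

\begin{lemma}\label{lem:passes}
If $c\ge2\alpha(2|\M|)$, then every family of pairwise disjoint passes with $c$ steps has at most $98|\M|$ members.
\end{lemma}

\begin{proof}
Consider the trie whose nodes are the suffixes of the strings in $\M$, where the parent of a string is obtained by deleting its first letter. The set $\overline\M$ contains all leaves and all branching nodes, and $|\overline\M|\le2|\M|$.

A \emph{segment} is a node of $\overline\M$ together with the nodes above it, up to but excluding the next node of $\overline\M$. The segments partition the trie and form a tree $F$ with at most $2|\M|$ nodes.

In a pass, a cut $x\in[a,y]$ corresponds to the node $S(x,y]$, and increasing $x$ moves towards the root. The pass \emph{sweeps} the segments from that of $a$ up to, but excluding, that of its last end $e$. Since $S(a,y]\in\M$, every node of a swept segment equals $S(x,y]$ for some $x$ with $a\le x<e$. Because of the mark, the first $c$ ends of the pass lie in swept segments.

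Order the passes from left to right in $S$. Suppose that a non-final end $e_j$ of some pass lies in a segment swept by an earlier pass, which has last end $e$ and right limit $y$. Then the node of $e_j$ is $S(x,y]$ for some $x<e$. Hence $S(e_j,e_j+e-x]=S(x,e]$, and this string is available for phrase $j+1$. By (G), $e_{j+1}\ge e_j+e-x$. So the node of $e_{j+1}$ is $S(e,y]$ or an ancestor of it, and it lies above all segments swept by the earlier pass.

In particular, only the first pass that sweeps a segment can have two ends in it. Discard these at most $|F|$ passes. The others form a greedy sequence of sweeps in $F$ with $c$ stops each. By Lemma~\ref{lem:sweeps}, the total is at most $49|F|\le98|\M|$.
\end{proof}

\section{The Upper Bound}

We now prove Theorem~\ref{thm:upper}. At each scale $h$ we bound two kinds of phrases: those followed by an end at distance $\Theta(h)$, and those followed by a valley.

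\subsection{Phrases Followed by a Nearby End}

The first lemma is a version of the marking argument of Kempa and Saha~\cite{KS}.

\begin{lemma}\label{lem:slow}
Let $h\ge1$ be an integer, and let $J$ be a set of phrases whose ends are pairwise at least $h$ apart. Suppose that for every $j\in J$ we have $\ell_j\le8h$ and there is an end in $[e_j+h,e_j+8h]$. Then $|J|=O(\delta)$.
\end{lemma}

\begin{proof}
For $j\in J$ and $0\le t<h$, let $w(j,t)=S(e_j-17h-t,\,e_j+9h-t]$. This string has length $26h$ and covers $S(e_j-17h,e_j+8h]$.

Suppose that $w(j,t)=w(j,t')$ with $t\ne t'$. Then $S(e_j-17h,e_j+8h]$ has a period $\pi<h$. The smallest multiple $\Delta$ of $\pi$ that exceeds $\ell_j$ is less than $\ell_j+h$. So the hypothesis of (S) holds for this $\Delta$, which contradicts $\Delta>\ell_j$.

Next suppose that $w(j,t)=w(j',t')$ with $j<j'$. Let $\Delta=(e_{j'}-t')-(e_j-t)$ be the shift between the two occurrences, and let $x$ be an end in $[e_j+h,e_j+8h]$. Then
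\[S(e_{j'-1},x+\Delta]=S(e_{j'-1}-\Delta,x]\qquad\text{and}\qquad x+\Delta>e_{j'}.\]
By (G), this string is not available for phrase $j'$, so $x>e_{j'-1}$. It follows that $e_{j'}<e_j+16h$.

Hence each string equals $w(j,t)$ for at most $16$ pairs $(j,t)$. This gives $|J|\,h\le16\cdot3\delta\cdot26h$.
\end{proof}

\subsection{Valleys}

Call phrase $j$ \emph{falling} if $j<m$ and $\ell_{j+1}\le\ell_j/2$. Fix $c=2\alpha(264\delta)$. An \emph{$h$-valley} is a sequence of consecutive ends $e_j,\dots,e_v$ such that
\begin{itemize}
\item $j+2c<v<m$, and the phrases $j+1,\dots,j+2c$ are falling, and
\item $e_v<e_j+h$ and $\ell_{v+1}>7h$.
\end{itemize}

\begin{lemma}\label{lem:valleys}
For every integer $h\ge1$, every family of pairwise disjoint $h$-valleys has $O(\delta)$ members.
\end{lemma}

We prove this by constructing a set $\M$ of at most $132\delta$ strings such that at least a quarter of the valleys contain a pass with $c$ steps. Lemma~\ref{lem:passes} then gives the bound. The split into sampled substrings and periodic stretches is borrowed from string synchronizing sets~\cite{KKsync}.

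\paragraph{The Mismatch}
Consider a valley and let $b=e_v$. We claim that there are a cut $p$ with $e_{v-1}<p\le b$ and a shift $\Delta>0$ such that
\begin{equation}\label{eq:mismatch}
S[p]\ne S[p-\Delta]\qquad\text{and}\qquad S(p,b+7h]=S(p-\Delta,b+7h-\Delta].
\end{equation}
By (C), there is $\ell\ge7h$ such that $S(b,b+\ell]$ is a suffix of $S(0,e_i]$ for some $i\le v$. Let $\Delta=b+\ell-e_i$. Then $S[x]=S[x-\Delta]$ for $b<x\le b+\ell$.

Suppose that this equality also holds for $e_{v-1}<x\le b$. If $i<v$, then $S(e_{v-1},b+\ell]$ is available for phrase $v$, which contradicts (G). If $i=v$, then $\Delta=\ell$, and (S) gives $\ell_v\ge7h$, which contradicts $\ell_v<h$. So the equality fails somewhere in this range, and we let $p$ be the last position where it fails.

\paragraph{Run Starts}
A cut $s$ is a \emph{run start} if the smallest period $\pi$ of $S(s,s+3h]$ is less than $h$ and $S[s]\ne S[s+\pi]$.

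Run starts are more than $h$ apart. Indeed, suppose that $s<s'\le s+h$ are run starts. The string $S(s',s+3h]$ has length at least $2h$, so its smallest period is both the period of $s$ and that of $s'$. Calling it $\pi$, we get $S[s']=S[s'+\pi]$, a contradiction.

The \emph{window} of a run start $s$ is the string $S(s-2h,s+3h]$. For each distinct window, choose one such $s$ and consider the $h$ strings $S(s-2h-t,s+4h-t]$ for $0\le t<h$. Each of them has exactly one run start at an offset in $[2h,3h)$, and this offset can be read off the string. So each determines $t$ and the window. Hence there are at most $3\delta\cdot6h/h=18\delta$ distinct windows.

For every run start $s$ with period $\pi$, let $u$ be the lexicographically smallest rotation of $S(s,s+\pi]$. In $S(s,s+3h]$, an occurrence of $u$ ends exactly once every $\pi$ positions. We add to $\M$:
\begin{enumerate}[label=(\alph*)]
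\item the window of $s$;
\item the string $S(s,s+3h]$;
\item the two prefixes of $S(s,s+3h]$ that end with $u$ and have length in $[2h-\pi,2h+\pi)$.
\end{enumerate}
The window determines all of these strings, so they number at most $72\delta$.

\paragraph{Aperiodic Valleys}
Call a valley \emph{aperiodic} if the $h$ strings $S(a,a+3h]$ with $b\le a<b+h$ are distinct. Sample every distinct substring of length $3h$ independently with probability $1/h$. Add to $\M$ every substring of length $5h$ whose suffix of length $3h$ is sampled. The expected number of strings added is at most $15\delta$.

An aperiodic valley is \emph{hit} if one of its $h$ strings is sampled. This has probability at least $1/2$. So with probability at least $1/3$, at least a quarter of the aperiodic valleys are hit. With probability at least $3/4$, at most $60\delta$ strings are added. We fix an outcome in which both events occur. Then $|\M|\le132\delta$.

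Suppose that a valley is hit by $S(a,y]$, where $y=a+3h$. By~\eqref{eq:mismatch}, both $S(a-2h,y]$ and $S(a-2h-\Delta,y-\Delta]$ are in $\M$. Since $a-2h<b-h<e_j<p$, their longest common suffix is $S(p,y]$. So the last $c+1$ ends of the valley form a pass with origin $a-2h$, right limit $y$, and mark $p$.

\paragraph{Periodic Valleys}
In any other valley, two of the $h$ strings are equal. Then for some $a$ with $b\le a<b+h$, the string $S(a,a+3h]$ has smallest period $\pi<h$. Let $s\le a$ be the smallest cut such that $S(s,a+3h]$ has period $\pi$. Then $s$ is a run start with period $\pi$, and the periodic stretch that begins at $s$ reaches at least to $b+3h$. There are three cases.

\medskip\noindent\emph{Case 1: $s>b$.}
Let $y=s+3h<b+4h$. By~\eqref{eq:mismatch}, the cut $s-\Delta$ is also a run start. Since $s-2h<b-h<e_j$, the longest common suffix of the two windows is $S(p,y]$. So the last $c+1$ ends form a pass with origin $s-2h$, right limit $y$, and mark $p$.

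\medskip\noindent\emph{Case 2: $e_{j+c}<s\le b$.}
Let $e_i$ be the first end with $e_i\ge s$, so that $j+c<i\le v$. By (a) and (b), the ends $e_{i-c},\dots,e_i$ form a pass with origin $s-2h$, right limit $s+3h$, and mark $s$.

\medskip\noindent\emph{Case 3: $s\le e_{j+c}$.}
We first show that $e_i<s+\pi$ for $j+c<i\le j+2c$. Suppose not, and let $\Delta'$ be the largest multiple of $\pi$ that is at most $\min(e_i-s,2h)$. The substring $S(e_i-\Delta',e_i+\Delta']$ lies in the periodic stretch, so (S) gives
\[\ell_{i+1}\ge\Delta'>\tfrac12\min(e_i-s,2h)\ge\tfrac12\ell_i .\]
This contradicts that phrase $i$ is falling. Hence the $c+1$ ends $e_{j+c},\dots,e_{j+2c}$ all lie in $[s,s+\pi)$.

Let $y$ be the cut in $[s+2h,s+2h+\pi)$ at which an occurrence of $u$ ends. Then $b<e_j+h<s+\pi+h<y$. By (c), both $S(s,y]$ and $S(s+\pi,y]$ are in $\M$.

If $b\ge s+\pi$, let $e_i$ be the first end with $e_i\ge s+\pi$, so that $j+2c<i\le v$. Then $e_{i-c},\dots,e_i$ form a pass with origin $s$, right limit $y$, and mark $s+\pi$.

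If $b<s+\pi$, then $s<p<s+\pi$. So $S[p]=S[p+\pi]$, and $S(p,p+3h]$ has smallest period $\pi$. By~\eqref{eq:mismatch}, the cut $p-\Delta$ is a run start and is followed by the same $3h$ letters as $p$. The string $S(p,y]$ ends with $u$ and has length in $(2h-\pi,2h+\pi)$, so it was added to $\M$ by (c) for the run start $p-\Delta$. Hence the last $c+1$ ends form a pass with origin $s$, right limit $y$, and mark $p$.

\medskip
Thus every periodic valley, and at least a quarter of the aperiodic ones, contain a pass. These passes are pairwise disjoint, and $c\ge2\alpha(2|\M|)$. Lemma~\ref{lem:valleys} now follows from Lemma~\ref{lem:passes}.

\subsection{Counting the Phrases}

At most $\delta$ phrases have length at least $N/\delta$. Every other length lies in $[h,2h)$ for one of the $O(\log(2N/\delta))$ powers of two $h<N/\delta$.

\paragraph{Phrases That Are Not Falling}
Fix $h$, and consider the phrases $j<m$ that are not falling and satisfy $h\le\ell_{j+1}<2h$. They have $\ell_j<4h$, their ends are at least $h$ apart, and $e_{j+1}\in[e_j+h,e_j+2h)$. By Lemma~\ref{lem:slow} there are $O(\delta)$ of them. Summing over $h$, we find that $O(\delta\log(2N/\delta))$ phrases are not falling.

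Call phrase $j$ \emph{steep} if the phrases $j,\dots,j+2c$ are all falling. Then $O(c\,\delta\log(2N/\delta))$ phrases are not steep.

\paragraph{Steep Phrases}
Fix $h$, and consider the steep phrases $j$ with $h\le\ell_j<2h$. Their ends are at least $h$ apart. By Lemma~\ref{lem:slow}, $O(\delta)$ of them have an end in $[e_j+h,e_j+8h]$.

For any other such $j$, let $e_v$ be the last end smaller than $e_j+h$. Since $j$ is steep, $e_{j+2c+1}<e_j+\ell_j<e_j+2h$. There is no end in $[e_j+h,e_j+8h]$, so $v>j+2c$. We have $v=m$ for at most one $j$. For every other $j$ we have $\ell_{v+1}>7h$, so $e_j,\dots,e_v$ is an $h$-valley. These valleys are pairwise disjoint, and by Lemma~\ref{lem:valleys} there are $O(\delta)$ of them. Summing over $h$, we find that $O(\delta\log(2N/\delta))$ phrases are steep.

\medskip
Since $c=O(\alpha(\delta))$, this completes the proof of Theorem~\ref{thm:upper}.

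\section{The Lower Bound}

We first construct expensive sequences of path compressions. We then force the parser to execute them, which gives Theorem~\ref{thm:grammar}. Finally, we place one copy at each scale to obtain Theorem~\ref{thm:lower}.

\subsection{Schedules}

Let $T_H$ be the complete binary tree of height $H$, in which leaves have height $0$. A \emph{request} is a leaf together with a \emph{target} $t\in\{0,\dots,H\}$. A \emph{schedule} is a list of requests with two properties:
\begin{itemize}
\item the targets are nondecreasing, and
\item for every $t$ there is a number $R_t$ such that the subtree of each node of height $t$ contains exactly $R_t$ requests with target $t$.
\end{itemize}

Consider a request with target $t$ whose leaf-to-root path is $x_0,\dots,x_H$. Let $\rho(x_i)$ be the largest target of an earlier request in the subtree of $x_i$, or $0$ if there is none. Define
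\[\nxt(i)=1+\max\{i,\rho(x_i)\}.\]
This function is nondecreasing in $i$. The \emph{cost} of the request is the number of applications of $\nxt$ needed to get from $0$ to a value above $t$.

The next lemma adapts the double induction in Tarjan's lower bound for path compression~\cite{Tarjan}.

\begin{lemma}\label{lem:schedule}
Let $D=2^H$. The tree $T_H$ has a schedule with one request per leaf in which every request has cost $\Omega(\alpha(D))$.
\end{lemma}

\begin{proof}
For $k\ge1$ and $j\ge0$ we construct a height $H(k,j)$ and a schedule on $T_{H(k,j)}$. It has $j$ requests per leaf, each of cost at least $k$. If $k=1$ or $j=0$, take height $0$ and $j$ requests with target $0$. Otherwise let
\[H_1=H(k,j-1),\qquad H_2=H(k-1,2^{H_1+1}),\qquad H(k,j)=H_1+1+H_2 .\]

First run the schedule for $(k,j-1)$ in every subtree of height $H_1$, merging the lists by target. These requests keep their costs.

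The nodes of height greater than $H_1$ form a copy of $T_{H_2}$. Run the schedule for $(k-1,2^{H_1+1})$ on this copy, with all targets raised by $H_1+1$. Each leaf of the copy has $2^{H_1+1}$ requests and $2^{H_1+1}$ true leaves below it, so we assign one request to each true leaf. The resulting list is a schedule.

For a request of the second phase we have $\rho(x_0)\le H_1$, so $\nxt(0)\le H_1+1$. On heights greater than $H_1$, the function $\nxt$ is that of the schedule on $T_{H_2}$, shifted by $H_1+1$. Since $\nxt$ is nondecreasing, the cost is at least $1+(k-1)=k$.

It remains to bound the height. Let $E(k,j)=2^{H(k,j)+1}$. Then $E(1,j)=E(k,0)=2$ and
\[E(k,j)=E(k,j-1)\cdot E(k-1,E(k,j-1)).\]
We show by induction that $E(k,j)\le A(k+1,3j+3)$. The base cases are clear. For $k\ge2$ and $j\ge1$, write $B(x)=A(k,x)\ge2^x$ and $y=A(k+1,3j)\ge8$. Then
\[E(k,j)\le y\cdot B(3y+3)\le B(B(y))^2\le B(B(B(y)))=A(k+1,3j+3).\]
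In particular, $E(k,1)\le A(k+1,6)\le A(k+1,A(k+2,3))=A(k+3,3)$.

Now let $k=\max\{1,\alpha(D)-4\}$. Then $H(k,1)\le H$. We run the schedule for $(k,1)$ in every subtree of height $H(k,1)$, again merging by target.
\end{proof}

\subsection{From Schedules to Strings}

Take the schedule of Lemma~\ref{lem:schedule}, and regard the nodes of $T_H$ as letters. For a node $v$, let $P(v)$ be the string of nodes from $v$ up to the root.

For every $t$ we introduce \emph{tail} letters $\tau_{t,1},\dots,\tau_{t,R_t}$. In the subtree of each node of height $t$, the $R_t$ requests with target $t$ receive these $R_t$ tails, one each. The string $U$ consists of the following \emph{words}, each followed by a new \emph{separator} letter.
\begin{enumerate}
\item \emph{Source words.} For each tail $\tau=\tau_{t,r}$, the words $P(v)\,\tau$ for all nodes $v$ of height greater than $t$, in order of decreasing height.
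\item \emph{Request words.} For each request in the order of the schedule, the word $P(x_0)\,\tau$, where $x_0$ is its leaf and $\tau$ is its tail.
\end{enumerate}
There are $\sum_tR_tD/2^t=D$ requests. Fewer than $D/2^t$ nodes have height greater than $t$. So there are at most $D$ source words, at most $D$ tails, and at most $2D$ separators.

\begin{lemma}\label{lem:U}
The LZ-End parsing of $U$ has $\Omega(D\,\alpha(D))$ phrases.
\end{lemma}

\begin{proof}
Each separator is a new letter and hence a phrase of its own. The letters within a word are distinct. So every phrase of length at least two is copied from inside an earlier word.

We claim that a source word $P(v)\,\tau$ is parsed into $v$ and the rest. By induction, the earlier words have ends only after their first and last letters. So an available string of length at least two that starts with $v$ must run to the tail of an earlier word. No earlier word with tail $\tau$ contains $v$, so the first phrase is $v$. The rest is an earlier word or the single letter $\tau$, and it forms one phrase.

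Now consider a request word $x_0\cdots x_H\,\tau$ with target $t$. We claim by induction that
\begin{itemize}
\item a phrase that starts at $x_i$ with $i\le t$ ends with $x_{\nxt(i)-1}$,
\item some phrase ends with $x_t$, and
\item the rest of the word after $x_t$ is one phrase.
\end{itemize}

Let $i\le t$. No earlier word with tail $\tau$ contains $x_i$. Indeed, the source words with this tail lie above height $t$, and the other request words with this tail pass through other nodes of height $t$. So a phrase that starts at $x_i$ cannot reach $\tau$.

If this phrase has length at least two, it is therefore copied from an earlier request word through $x_i$ and stops at an inner end of that word. By induction, the last inner end of such a word follows the node at its target height. So the longest choice ends at height $\max\{i,\rho(x_i)\}$, which proves the first claim.

The targets are nondecreasing, so this height is at most $t$. Hence some phrase ends with $x_t$. The rest of the word is a source word or the single letter $\tau$. This proves the other two claims.

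Each request word thus has at least as many phrases as the cost of its request.
\end{proof}

The rules $P(v)\to v\,P(\mathrm{parent}(v))$, together with a start rule with three symbols per word, form a grammar of size $O(D)$ for $U$. This completes the proof of Theorem~\ref{thm:grammar}.

\subsection{One Copy at Each Scale}

Let $U'=U_0U_1\cdots U_{L-1}$ be a concatenation of $L$ copies of $U$ over disjoint alphabets. The copies are parsed independently, so $U'$ has $\Omega(L\,D\,\alpha(D))$ phrases.

\paragraph{The Encoding}
Let $h_i=8D^2\,2^i$. In $U_i$, a node of height $t$ gets the \emph{class} $h_i/2^t$, and tails and separators get the class $h_i$. Every class $\gamma$ is a power of two with $\gamma\ge8D$. Over all copies, it is given to at most $2D$ nodes and at most $3D$ other letters. So we can assign distinct integers $a(x)\in[\gamma,2\gamma)$ to the letters $x$ of class $\gamma$.

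Encode the letter $x$ by the \emph{block} $\beta(x)=\langle\,\mathtt0^{a(x)}\rangle$, and extend $\beta$ to strings. Over the six letters $\mathtt0,\mathtt1,\mathtt2,\mathtt3,\langle,\rangle$, define
\[
S\;=\;\mathtt0^{\,2h_{L-1}}\,\rangle\,\mathtt2\,\mathtt1\,\langle\;\cdot\;\prod_x\bigl(\mathtt1\,\beta(x)\bigr)\;\cdot\;\mathtt3\;\cdot\;\beta(U').
\]
The product runs over all letters of $U'$ in order of increasing $a(x)$. We call the first factor the \emph{seed} and the product the \emph{dictionary}.

The classes of the nodes in a word decrease geometrically, so $|\beta(U_i)|=O(Dh_i)$. Hence $2^L\le N=O(D^32^L)$. Since $L\ge H$, we get $\log N=\Theta(L)$.

\paragraph{The Number of Phrases}
The last four letters of the seed are new, so each is a phrase of its own. By induction, each dictionary entry $\mathtt1\langle\,\mathtt0^a\rangle$ is parsed into $\mathtt1\langle$ and $\mathtt0^a\rangle$, both of which are available from the seed.

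The first of these phrases cannot be longer, since no earlier end lies inside the zeros of an entry and no earlier entry has the same $a$. The second cannot be longer either, since the earlier entries have fewer zeros and the run in the seed is followed by $\rangle\,\mathtt2$. The letter $\mathtt3$ is again a phrase of its own.

Thus every block is available within $\beta(U')$, and a phrase that starts at a block boundary covers at least that block. If it covers more, its source is not in the dictionary, where each block is followed by $\mathtt1$ or $\mathtt3$. The source then starts at a block of $\beta(U')$ and, by induction, ends at a block boundary. So the parsing of $\beta(U')$ is exactly the image under $\beta$ of the parsing of $U'$. It follows that
\[z_e=\Omega(L\,D\,\alpha(D))=\Omega(D\,\alpha(D)\log N).\]

\paragraph{The Substring Complexity}
Fix a length $\lambda$. We show that $d_\lambda=O(D\lambda)$. If $\lambda>h_{L-1}$, this follows from $N=O(Dh_{L-1})$, so assume that $\lambda\le h_{L-1}$. Call a block \emph{short} if its class is less than $\lambda$. Every other block contains at least $\lambda$ consecutive zeros. We count the substrings of length $\lambda$ in three groups.

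\begin{enumerate}
\item The short dictionary entries form one contiguous region of length $O(D\lambda)$. So do the copies $\beta(U_i)$ with $h_i<\lambda$. At most $O(D\lambda)$ substrings overlap these regions or contain the letter $\mathtt3$.

\item Consider the other substrings that overlap a short block. They do so in a copy $\beta(U_i)$ with $h_i\ge\lambda$, where leaves, tails, and separators are not short. The short letters of a word in this copy form the string $P(v)$, where $v$ is the lowest short node of the word. So the substring occurs in
\[\mathtt0^\lambda\rangle\;\beta(P(v))\;\langle\,\mathtt0^\lambda ,\]
which has length $O(\lambda)$ and depends only on $v$. A short node of $U_i$ has a height $t$ with $2^t>h_i/\lambda$, so there are at most $2D\lambda/h_i$ such nodes. Summing over all $i$ with $h_i\ge\lambda$ gives at most $4D$ nodes. Hence this group has $O(D\lambda)$ distinct substrings.

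\item Every remaining substring occurs in $\mathtt0^\lambda w\,\mathtt0^\lambda$, where $w$ is one of a constant number of strings of constant length. This group has $O(\lambda)$ distinct substrings.
\end{enumerate}
Therefore $\delta=O(D)$. This completes the proof of Theorem~\ref{thm:lower}.

\end{document}
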